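# Sharp error estimates for densities of states from free probability: The Price of Freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the error of the free probability approximation to the density of states of the Anderson model on the $d$-dimensional hypercubic lattice, for large $d$ and any fixed ratio of site disorder to total interaction strength. Welborn, Chen and Van Voorhis located the first incorrect moments of this approximation and inferred that it should become exact at large coordination. We prove that at real energies, with no broadening, the error in the integrated density of states is $\operatorname{Im}\Phi(E)/\pi d+O(d^{-2})$, with $\Phi$ given in closed form. The corresponding formula holds for histograms with bins as narrow as any power of $1/d$. The result covers constant and bounded random interactions, and site energies with any continuous, strictly positive density. For Gaussian site energies the rate $1/d$ is attained on every energy interval.

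## I. Introduction

The density of states is among the first quantities needed to describe a disordered solid, yet it is rarely known exactly, even for the Anderson model [1]. Free probability offers an inexpensive substitute for sampling and diagonalization. One splits the Hamiltonian into site energies $A$ and interactions $B$, and takes the free convolution of their spectra [2].

Welborn, Chen and Van Voorhis [3] found this approximation to be numerically accurate on a variety of lattices. They showed that it first fails in the eighth moment for constant interactions, and in the sixth for random ones. The eighth-moment defect is inversely proportional to the coordination number, which suggested exactness in the mean-field limit. Finitely many moments, however, do not determine the density at a given energy. Higher moments also carry errors of the same order, so the one-term Edgeworth correction of Ref. [3] is only part of the leading error.

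Free convolution is equivalent to the coherent potential approximation [4]. Diagrammatic arguments identify its inverse-coordination corrections with pair scattering and show its exactness in infinite dimensions [5,6], and cluster methods compute corrections numerically [7]. Khorunzhy and Pastur established infinite-dimensional limits for models with random hopping [8]. Recent rigorous results at or near real energies concern other regimes: strong disorder on the Bethe lattice [9], and weak disorder in fixed dimension [10–12]. Ref. [12] also cites a report by Liu, Shi and Zhang on the spectral type of high-dimensional Bernoulli models, which we have not consulted. We know of no earlier proof of the rate or the shape of the error of the free approximant at real energies.

In this Article we obtain both. Section II recalls what is needed from free probability. Section III states the result and specializes it to constant and random interactions. Section IV gives the proof, which compares the lattice with one whose site energies are complex and absorbing.

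Several ingredients of the proof are borrowed. For Cauchy disorder, replacement by a complex energy is exact, as Lloyd showed [13]. Comparison by matching moments is standard for random matrices [14]. Exchanging damping for randomness is the basis of resolvent flows [15]. Ref. [11] does this site by site, keeping damped "active" sites and, like Ref. [10], monitoring fourth powers of the Green function. The new steps here are an absorbing representation that matches arbitrarily many moments, and a high-dimensional estimate for removing the absorption whose loss exponent does not depend on the number of moments matched.

## II. Free probability

### A. Free convolution and subordination

For a probability law $\lambda$ on the closed lower half-plane, and $w$ in the upper half-plane $\mathbb C^+$, put

$$m_\lambda(w)=\int\frac{\lambda(dv)}{v-w},\qquad h_\lambda(w)=-\frac1{m_\lambda(w)}-w .$$

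Let large matrices $A$ and $B$ have nondegenerate limiting spectral laws $\mu$ and $\nu$. After a Haar-random rotation of $B$, their sum has the limiting law $\mu\boxplus\nu$ [16]. For $z\in\mathbb C^+$ the equations

$$\omega=z+h_\nu(\tilde\omega),\qquad \tilde\omega=z+h_\mu(\omega)\tag{1}$$

have a unique solution in $\mathbb C^+\times\mathbb C^+$. It is analytic, $\omega/z$ and $\tilde\omega/z$ tend to 1 as $z\to i\infty$, and [17]

$$m:=m_{\mu\boxplus\nu}(z)=m_\mu(\omega)=m_\nu(\tilde\omega).$$

Taking arguments in $[-\pi,0]$, define

$$F^\boxplus(z)=\int\log(v-\omega)\,\mu(dv)+\int\log(t-\tilde\omega)\,\nu(dt)-\log\frac1m.\tag{2}$$

For real laws we use only the imaginary part, which always converges. Since $\omega+\tilde\omega=z-1/m$, the derivative of (2) is $-m$. Comparing limits at $i\infty$ gives

$$\operatorname{Im}F^\boxplus(z)=\int\arg(x-z)\,(\mu\boxplus\nu)(dx).\tag{3}$$

### B. Stability

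Suppose that an analytic map $f$ sends $\mathbb C^+$ into a compact subset of itself. By the Schwarz–Pick lemma it is a strict contraction of the hyperbolic metric. It therefore has a unique fixed point $w_*$, with $|f'(w_*)|<1$, and for bounded $w$

$$|w-w_*|\le C|w-f(w)|.\tag{4}$$

The constants depend only on the compact subset and the bound on $w$.

Call $\lambda$ *absorbing* if it is supported in a compact subset of $\{\operatorname{Im}v\le-\varepsilon\}$, with $\varepsilon>0$. Then $h_\lambda$ is bounded on $\mathbb C^+$, and $\operatorname{Im}h_\lambda\ge\varepsilon$ by the Cauchy–Schwarz inequality. Thus (4) applies to $h_\nu\circ h_\lambda$, and (1) with $\lambda$ in place of $\mu$ has a stable solution at $z=0$. Translating $\lambda$ by $-z$ gives the same conclusion for all bounded $z$ with $\operatorname{Im}z\ge-\varepsilon/2$.

## III. Analytical results

### A. The density of states and its free approximant

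On $\mathbb Z^d$ let $H=A+B$, where

$$A_{xy}=V_x\delta_{xy},\qquad B_{xy}=J\xi_{xy}\mathbf 1_{x\sim y},\qquad J=(2d)^{-1/2}.$$

Here $x\sim y$ denotes nearest neighbors, and $|x-y|$ will denote graph distance. All site and bond variables are independent. We assume throughout that:

- The $V_x$ have a common law $\mu$ with a continuous, strictly positive density on $\mathbb R$.
- The $\xi_{xy}=\xi_{yx}$ are copies of a bounded real variable $\xi$, with $\mathbb E\xi^2=1$ and $\bar\xi=\mathbb E\xi\ne0$.

Constant interactions correspond to $\xi=1$. The aggregate interaction $\tilde J$ of Ref. [3] is our unit of energy.

Let $\nu_d$ be the averaged spectral law of $B$. The exact and approximate integrated densities of states are

$$N_d(E)=\mathbb E\langle0|\mathbf 1_{H\le E}|0\rangle,\qquad N_d^\boxplus(E)=(\mu\boxplus\nu_d)\big((-\infty,E]\big).$$

As $d\to\infty$, the moments of $\nu_d$ are dominated by closed walks that take two opposite steps in each direction they use. Such a walk defines a pairing of its steps. A pair crossed by no other pair uses one bond twice and has weight 1. Every other pair has weight $\bar\xi^2$.

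Summing over connected pairings gives the free cumulants [18]. It follows that $\nu_d$ converges to the free convolution $\nu$ of a centered Gaussian $\mathcal N$ of variance $\bar\xi^2$ and a semicircle of variance $s=1-\bar\xi^2$. Hence [19]

$$m_\nu(w)=m_{\mathcal N}(w+sm_\nu),\qquad h_\nu(w)=h_{\mathcal N}(w+sm_\nu)+sm_\nu .$$

The functions $m_{\mathcal N}$ and $h_{\mathcal N}$ are bounded and continuous on the closed upper half-plane, with positive imaginary parts. So $h_\nu$ is bounded, and $\operatorname{Im}h_\nu$ is bounded away from zero on bounded sets. Positivity of the density of $\mu$ makes $h_\mu$ bounded on bounded sets.

For bounded $z$ with $\operatorname{Im}z\ge0$, the second iterate of $w\mapsto z+h_\nu(z+h_\mu(w))$ therefore maps $\mathbb C^+$ into a compact subset. By Section II B and the implicit function theorem, the solution $\omega(z)$ of (1) extends analytically across the real axis, with $\omega,\tilde\omega\in\mathbb C^+$.

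Lemma 2 below gives $h_{\nu_d}=h_\nu+O(1/d)$ locally uniformly in $\mathbb C^+$. On bounded sets and for large $d$, the solution $\omega_d$ for $(\mu,\nu_d)$ thus extends in the same way, and $\omega_d=\omega+O(1/d)$.

### B. The leading error

With $\omega=\omega(z)$ and $m=m_\mu(\omega)$, define

$$X=m\xi+\frac{\omega-z-m}{\bar\xi},$$

$$\Phi(z)=\frac14\Big[\mathbb EX^4-(\mathbb EX^2)^2\Big]h_\mu'(\omega)+\frac18\,\mathbb EX^4\;h_\mu'(\omega)^2 .\tag{5}$$

**Theorem.** *Write*

$$N_d(E)=N_d^\boxplus(E)+\frac{\operatorname{Im}\Phi(E)}{\pi d}+R_d(E).$$

*For every compact interval $I$ and every $K>0$ there is a constant $C$ such that, for all large $d$ and all $E,E'\in I$,*

$$|R_d(E)|\le\frac C{d^2},\qquad |R_d(E')-R_d(E)|\le\frac C{d^2}\Big(|E'-E|+d^{-K}\Big).\tag{6}$$

The second bound controls histograms. Averaged over any bin in $I$ of width at least $d^{-K}$, the exact density of states equals the free approximant plus $\operatorname{Im}\Phi'/\pi d$, up to $O(d^{-2})$.

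### C. Constant interactions

For $\xi=1$, Eq. (5) becomes

$$\Phi(z)=\tfrac18(\omega-z)^4\,h_\mu'(\omega)^2 .$$

For Cauchy disorder $h_\mu$ is constant and $\Phi=0$, in agreement with Lloyd's exact solution.

For centered Gaussian disorder of variance $\sigma^2$, we have $\Phi\sim\sigma^4/8z^8$ as $z\to i\infty$. A defect $D$ in the $n$th moment corresponds to a term $D/nz^n$ in $\Phi/d$. We thus recover an eighth-moment defect $\sigma^4/d$. This is the value $\langle(AB)^4\rangle=\sigma^4/2d$ of Ref. [3], counted for both cyclic rotations of the word.

### D. Off-diagonal disorder

Keep $\mu$ Gaussian. If $\mathbb E\xi^4>1$, the first term of (5) dominates at large $z$, and $\Phi\sim\sigma^2(\mathbb E\xi^4-1)/4z^6$. This is the sixth-moment defect of Ref. [3], counted for the three rotations of $(AB^2)^2$. If $\mathbb E\xi^4=1$, the first term is $O(z^{-10})$ and again $\Phi\sim\sigma^4/8z^8$. Random interactions therefore change the shape of the error, while its order in $1/d$ stays the same.

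In all these Gaussian cases the rate is sharp. The function $\Phi$ is bounded on the closed upper half-plane, because $\omega-z$, $m$ and $h_\mu'$ are. If $\operatorname{Im}\Phi$ vanished on an interval, analyticity and reflection would make $\Phi$ a bounded entire function, contradicting its asymptotics. Hence on every nondegenerate compact interval

$$\lim_{d\to\infty}d\,\sup_I|N_d-N_d^\boxplus|=\frac1\pi\max_I|\operatorname{Im}\Phi|>0 .$$

## IV. Error analysis

We first couple $\mu$ to an absorbing law. We then compute the error for absorbing lattices, whose Green functions are bounded. Finally we show that the absorption can be removed at a cost smaller than any prescribed power of $1/d$.

Throughout, $d$ is large, and constants $C$ do not depend on $d$ or on the volume. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

### A. Absorbing site energies

For $\omega_0\in\mathbb C^+$, the map

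$$\zeta(v)=\frac{v-\bar\omega_0}{v-\omega_0}=1+\frac{2i\operatorname{Im}\omega_0}{v-\omega_0}$$

sends the lower half-plane onto the unit disc.

**Lemma 1.** *For every integer $j\ge1$ there are $r<1$ and a random pair $(V^0,V^1)$ such that $V^1$ has law $\mu$, $|\zeta(V^0)|\le r$, and*

$$\mathbb E\big[(V^1-\omega_0)^{-n}\mid V^0\big]=(V^0-\omega_0)^{-n},\qquad1\le n\le j.\tag{7}$$

*One $r$ serves for all $\omega_0$ in a compact set.*

*Proof.* It suffices to match powers of $\zeta$. Let $f(\theta)$ be the density of $\zeta(V^1)=e^{i\theta}$ relative to $d\theta/2\pi$. It is continuous and positive for $\theta\ne0$. By moments we mean integrals against $e^{in\theta}$, for $0\le n\le j$.

Trigonometric monomials are linearly independent on the arc $\Gamma=\{\pi/2\le|\theta|\le\pi\}$. So there is a linear map assigning to each real integrable $a$ a real continuous function $\mathcal Ka$, supported in $\Gamma$, with the same moments and with $\sup|\mathcal Ka|\le C_j\int|a|$.

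Let $\chi$ be a continuous cutoff equal to 0 for $|\theta|\le\theta_1$ and to 1 for $|\theta|\ge2\theta_1$. Put

$$u_0=\chi\,(f-\gamma)_+,\qquad u=u_0+\mathcal K(f-\gamma-u_0).$$

Since $\int(\gamma-f)_+=o(\gamma)$, choosing first $\gamma>0$ and then $\theta_1$ small makes the last term smaller than $\gamma/2$ in modulus. Then $u$ is continuous, is positive on $\Gamma$, vanishes for $|\theta|\le\theta_1$, and has the moments of $f-\gamma$. Also $0\le u<f$ for $\theta\ne0$.

For $|\varphi|\ge\theta_1$ and $1/2\le r<1$, let $P_\varphi$ be the Poisson kernel of the point $re^{i\varphi}$. Let $a_\varphi$ be its restriction to $|\theta|<\theta_2$, where $\theta_2\le\theta_1/2$. We have

$$\int a_\varphi\le C(1-r)\theta_2/\theta_1^2,\qquad P_\varphi\ge(1-r)/2.$$

For small $\theta_2$, independent of $r$, the function $\tilde P_\varphi=P_\varphi-a_\varphi+\mathcal Ka_\varphi$ is therefore a probability density. Its moments are $(re^{i\varphi})^n$.

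Change $u$ by $O(1-r)$ on $\Gamma$ so that its $n$th moment is multiplied by $r^{-n}$. The result $u_r$ is nonnegative for $r$ near 1. The mixture $\tilde u=\int u_r(\varphi)\tilde P_\varphi\,d\varphi/2\pi$ has the moments of $f-\gamma$, vanishes for $|\theta|<\theta_2$, and tends uniformly to $u$ as $r\to1$. Fix $r$ so that $\tilde u\le f$. Then $f-\tilde u$ has mass $\gamma$, and its other moments vanish.

With probability $\gamma$, take $\zeta(V^0)=0$ and draw $\theta$ from $(f-\tilde u)/\gamma$. Otherwise draw $\varphi$ from $u_r/(1-\gamma)$, take $\zeta(V^0)=re^{i\varphi}$, and draw $\theta$ from $\tilde P_\varphi$. This pair has the stated properties. All choices are uniform for $\omega_0$ in a compact set, since $f$ is then uniformly integrable and jointly continuous away from $\theta=0$. ∎

### B. Systems with absorption

Let the site energies have an absorbing law $\lambda$. Put $F_d(z)=\mathbb E\langle0|\log(H-z)|0\rangle$. Let $F_d^\boxplus(z)$ be (2) for the pair $(\lambda,\nu_d)$, and let $\Phi_\lambda(z)$ be (5) for the pair $(\lambda,\nu)$.

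The estimates of this subsection are uniform over laws on a fixed compact subset of $\{\operatorname{Im}v\le-\varepsilon\}$, and over bounded $z$ with $\operatorname{Im}z\ge-\varepsilon/2$. In the proofs we translate $\lambda$ and halve $\varepsilon$, so that $z=0$.

**Lemma 2.** *$F_d$ and $F_d^\boxplus$ have asymptotic expansions to all orders in $1/d$.*

*Proof.* We use the polynomial method of Ref. [20]. Let $P$ have degree at most $q\ge1$, with $|P(1/d)|\le1$ for all $d\ge1$. On $[0,1/4q^2]$, Markov's inequality reads $\sup|P'|\le8q^4\sup|P|$. The points $1/d$ have gaps at most $1/16q^4$ there, so $\sup|P|\le2$.

Iterating, the $l$th Taylor coefficient of $P$ at 0 is at most $2(8q^4)^l$. The remainder at $1/d$ after $l$ terms is at most $C_l(q^4/d)^l$. For $d\ge4q^2$ this is Taylor's theorem, and otherwise it follows from the coefficient bounds.

Group closed walks by the number of directions they use. This shows that $\mathbb E\langle0|H^n|0\rangle$ is a polynomial in $1/d$ of degree at most $n/2$. It is bounded by $(C\sqrt n)^n$, by entrywise comparison with constant interactions, whose spectral law is that of the sub-Gaussian sum $2J\sum_i\cos\theta_i$.

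Thus the $n$th Taylor term in $t$ of $U(t)=\mathbb E\langle0|e^{-itH}|0\rangle$ is at most $2^{-n}$ for $n>q:=\lceil C(1+t)^2\rceil$. Since $|U(t)|\le e^{-\varepsilon t}$, the sum of the terms with $n\le q$ is at most $e^{-\varepsilon t}+2^{-q}$.

For $t\ge1$, apply the polynomial bound to this sum and to each later term. For $t\le1$, apply it to every term with $n\ge1$. This expands $U(t)$ in $1/d$, with coefficients and remainders that decay exponentially in $t$ and, beyond the leading coefficient, are $O(t)$ near zero. Integrating in

$$F_d=-\frac{i\pi}2+\int_0^\infty\big(e^{-t}-U(t)\big)\frac{dt}t$$

proves the claim for $F_d$.

Taking $\lambda$ to be a point mass expands $\int\log(t-w)\,\nu_d(dt)$, locally uniformly in $w\in\mathbb C^+$. Cauchy's formula then expands $m_{\nu_d}$ and $h_{\nu_d}$. By the implicit function theorem and (4), the solution of (1), and with it $F_d^\boxplus$, also has an expansion. ∎

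We now work on a torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $L\to\infty$ at fixed $d$. The moments of $H$ and $B$ on $\Lambda$ agree with those on $\mathbb Z^d$ below order $L$, and we omit errors that vanish with $L$.

Put $G=(H-z)^{-1}$, and define the cavity field $\Omega_x$ by

$$G_{xx}=\frac1{V_x-\Omega_x}.$$

By the Schur complement formula, $\Omega_x$ and $G_{xy}/G_{xx}$ do not depend on $V_x$, and $\operatorname{Im}\Omega_x\ge\operatorname{Im}z$. Also $\operatorname{Tr}\log(H-z)-\log(V_x-\Omega_x)$ does not depend on $V_x$. With absorption, $\|G\|$, $|\Omega_x|$ and $1/|G_{xx}|$ are bounded.

**Lemma 3.** *Let $\omega$, $m$ and $X$ refer to the pair $(\lambda,\nu_d)$. For every fixed $k\ge1$ and $p\ge2$,*

$$|G_{xy}|\le Cd^{-\min(k,|x-y|)/2}\quad\text{in every sample},\tag{8}$$

$$\|\Omega_0-\omega\|_p\le Cd^{-1/2},\qquad|\mathbb E\Omega_0-\omega|\le C/d,\tag{9}$$

$$\mathbb E(\Omega_0-\omega)^2=\frac{(1+h_\lambda'(\omega))\,\mathbb EX^4-(\mathbb EX^2)^2}{2d\,m^2}+O(d^{-3/2}).\tag{10}$$

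*Proof. Decay.* This is a Combes–Thomas argument [21]. Choose a set $S$ of at most $k$ directions such that $\phi(u)=\sum_{i\in S}|u_i-x_i|$ satisfies $\phi(y)\ge\min(k,|x-y|)$. Conjugation by $e^{a\phi}$ changes only the bonds in these directions, so it changes $H$ by at most $CkJe^a$ in norm. Take $e^a=c\sqrt d$ with $c$ small. The conjugated inverse then has norm at most $2/\varepsilon$, which gives (8). The same argument applies to a product of two such resolvents.

*Fluctuations.* Let $\Delta$ denote the change caused by resampling one independent variable. We use the moment form of the Efron–Stein inequality [22],

$$\|Z-\mathbb EZ\|_p\le C_p\Big\|\Big(\sum|\Delta Z|^2\Big)^{1/2}\Big\|_p .$$

Put $p_x=d^{-\min(2,|x|)/2}$. By the resolvent identity and (8), $|\Delta G_{0a}|$ is at most $Cp_v|G_{va}|$ for a site $v$, and at most $CJ(p_x|G_{ya}|+p_y|G_{xa}|)$ for a bond $xy$.

Columns of $G$ have bounded $\ell^2$ norm. We have $\sum_{x\sim y}p_x^2\le C$ for every $y$. This sum is at most $C/d$ if $y\ne0$ and the term $x=0$ is omitted, because two sites have at most two common neighbors. Finally, distinct neighbors of 0 are at distance two. For $u\sim0$ these facts give the following bounds.

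| $Z$ | Variables held fixed | Bound on $\sum\lvert\Delta Z\rvert^2$ |
|---|---|---|
| $G_{00}$ | $V_0$ | $C/d$ |
| $G_{00}$ | $V_0$, and $V_v,\xi_{0v}$ for all $v\sim0$ | $C/d^2$ |
| $G_{0u}$ | $V_0,V_u,\xi_{0u}$ | $C/d^2$ |

Since $|\Delta\Omega_0|\le C|\Delta G_{00}|$, the first row gives $\|\Omega_0-\bar\Omega\|_p\le Cd^{-1/2}$, where $\bar\Omega=\mathbb E\Omega_0$.

*The mean.* Averaging over $V_x$ alone annihilates $(V_x+h_\lambda(\Omega_x))G_{xy}$, by the definition of $h_\lambda$. Put $\bar h=\mathbb Eh_\lambda(\Omega_0)$ and $R=(B-\bar h)^{-1}$. Multiplying $HG=1$ by $R$ and taking the expected trace gives

$$\mathbb EG_{00}=m_{\nu_d}(\bar h)+\mathbb E\big[(h_\lambda(\Omega_0)-\bar h)(GR)_{00}\big].$$

The first row of the table also holds for $(GR)_{00}$, by the same computation and (8) for $GR$. We may average that factor over $V_0$ first. Both factors then have variance $O(1/d)$, so the last term is $O(1/d)$.

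Taylor expansion gives $\mathbb EG_{00}=m_\lambda(\bar\Omega)+O(1/d)$ and $\bar h=h_\lambda(\bar\Omega)+O(1/d)$. Taking reciprocals, we find $\bar\Omega=h_{\nu_d}(h_\lambda(\bar\Omega))+O(1/d)$. Now (4) proves (9).

*The second moment.* For $u\sim0$, the block of $G$ on $\{0,u\}$ is the inverse of

$$\begin{pmatrix}V_0-\alpha_u&b_u\\ b_u&V_u-\beta_u\end{pmatrix},\qquad b_u=J\xi_{0u}+b_u'.$$

Here $\alpha_u,\beta_u,b_u'$ do not depend on $V_0,V_u,\xi_{0u}$, and $\alpha_u,\beta_u$ have nonnegative imaginary parts.

From $b_u=-G_{0u}/(G_{00}G_{uu}-G_{0u}^2)$ we get $|b_u|\le Cd^{-1/2}$. The first and third rows of the table then give $\|b_u'-\mathbb Eb_u'\|_p\le C/d$. Also $\beta_u=\Omega_u+O(1/d)$. Inverting the block, and using $(HG)_{00}=1$, gives two identities:

$$\Omega_0=\alpha_u+\frac{b_u^2}{V_u-\beta_u},\qquad\Omega_0=J\sum_{u\sim0}\frac{\xi_{0u}b_u}{V_u-\beta_u}.$$

The expectation of the second is $J\omega=(J+\bar\xi\,\mathbb Eb_u')m+O(1/d)$. Hence $\|b_u-JX_u/m\|_p\le C/d$, where $X_u$ is $X$ evaluated at $\xi_{0u}$.

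Now consider

$$Z=\Omega_0-\frac{J^2}{m^2}\sum_{u\sim0}\frac{X_u^2}{V_u-\omega}.$$

By the first identity, resampling one pair $(V_u,\xi_{0u})$ changes $Z$ by $O(d^{-3/2})$ in $L^2$. The second row of the table covers the other variables. So $\|Z-\mathbb EZ\|_2\le C/d$.

By (9), $\Omega_0-\omega$ therefore equals the centered version of the subtracted sum, up to $O(1/d)$ in $L^2$. The $2d$ terms of that sum are independent, and $m_\lambda'(\omega)=m^2(1+h_\lambda'(\omega))$. This yields (10). ∎

**Proposition 4.** $F_d=F_d^\boxplus-\Phi_\lambda/d+O(d^{-2})$.

*Proof.* Let $v_*=-h_\lambda(\omega)$ be the coherent potential, so that $1/(v_*-\omega)=m$. For $0\le t\le1$, the law $\lambda_t=t\lambda+(1-t)\delta_{v_*}$ is absorbing. It has the same $\omega$ and $m$ as $\lambda$, and $h_{\lambda_t}'(\omega)=th_\lambda'(\omega)$.

Differentiating the product measure gives

$$\frac{dF_d}{dt}=\mathbb E_t\int\log(v-\Omega_0)\,(\lambda-\delta_{v_*})(dv).$$

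Expand about $\Omega_0=\omega$. The linear term vanishes by the choice of $v_*$, and (9) bounds the cubic remainder. Thus

$$\frac{dF_d}{dt}=\int\log(v-\omega)\,\lambda(dv)-\log\frac1m-\frac{m^2h_\lambda'(\omega)}2\,\mathbb E_t(\Omega_0-\omega)^2+O(d^{-3/2}).$$

At $t=0$, $F_d$ is the second term of (2). Insert (10) for $\lambda_t$ and integrate. Replacing $\nu_d$ by $\nu$ in the coefficient of $1/d$ costs $O(d^{-2})$. This proves the claim with remainder $O(d^{-3/2})$, which Lemma 2 improves to $O(d^{-2})$. ∎

### C. Removing the absorption

Fix $E_0\in I$. Let $\omega_0=\omega(E_0)$, where $\omega$ again refers to the pair $(\mu,\nu)$. Let $\lambda$ be the law of $V^0$ in Lemma 1, and put

$$\kappa=\int\arg(v-\omega_0)\,(\mu-\lambda)(dv).$$

**Proposition 5.** *For every $K>0$ there is $j$ such that, uniformly for $E_0\in I$ and $|E-E_0|<d^{-1/2}$,*

$$-\pi N_d(E)=\operatorname{Im}F_d(E)+\kappa+O(d^{-K}).$$

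*Proof.* Let $k$ be an integer, to be fixed in Step 5, and put

$$j=64k,\qquad\delta=d^{-1/12},\qquad z=E+i\eta,\quad0<\eta\le d^{-1/2}.$$

Constants $C$ may depend on $k$, but not on $\eta$. Numerical constants are absolute. This distinction is what will allow $k$ to be chosen.

**Step 1: the procedure.** Give each site an independent copy of $(V^0,V^1)$, and start with the energies $V^0_x$. For the current Green function define

$$g_x=\frac1{V_x^0-\omega_0},\qquad M_{xy}=\frac{G_{xy}-g_x\delta_{xy}}{g_xg_y\operatorname{Im}\omega_0}.$$

All sites start *active*. At each step, pick a uniformly random site $u$. If it is active, reveal $V_u^1$, make it the energy of $u$, and declare $u$ inactive.

At the start and after each step, simultaneously *retire* every active $x$ for which $|M_{xy}|>\delta$ for some active $y$, allowing $y=x$. A retired site becomes inactive and keeps its absorbing energy. Thus $|M_{xy}|\le\delta$ between active sites. We run $\lceil K|\Lambda|\log d\rceil$ steps and will show that few sites retire.

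By (7), $\omega_0$ solves (1) for $(\lambda,\nu)$ at $E_0$. So (4), (8) and (9) give, initially,

$$\|M_{xx}\|_p\le Cd^{-1/2},\qquad|M_{xy}|\le Cd^{-\min(k,|x-y|)/2}.\tag{11}$$

The initial rows of $M$ also have bounded $\ell^2$ norm.

**Step 2: one replacement.** For active $x$, the bound $|M_{xx}|\le\delta$ gives $|G_{xx}/g_x-1|\le\delta$ and $|\Omega_x-\omega_0|\le2\delta\operatorname{Im}\omega_0$. Define the weights

$$q_u=|\operatorname{Im}V_u^0|\,|g_u|^2\operatorname{Im}\omega_0=\frac{1-|\zeta(V_u^0)|^2}4\ge\frac{1-r^2}4 .$$

The Ward identity $\operatorname{Im}G_{xx}=\sum_u(\eta-\operatorname{Im}V_u)|G_{xu}|^2$ implies

$$\sum_{u\ne x}|\operatorname{Im}V_u||G_{xu}|^2\le|G_{xx}|^2\operatorname{Im}\Omega_x.$$

Hence, for active $x$,

$$\sum_{u\ne x,\ u\text{ active}}q_u|M_{xu}|^2\le2.\tag{12}$$

By the rank-one formula, replacing the energy at an active $u$ adds $\tau_uM_{xu}M_{uy}$ to $M_{xy}$, for $x,y\ne u$. Here

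$$\tau_u=\operatorname{Im}\omega_0\,\frac{g_u^2}{G_{uu}^2}\Big[\frac1{V_u^1-\Omega_u}-\frac1{V_u^0-\Omega_u}\Big]=\frac{\zeta(V_u^1)-\zeta(V_u^0)}{2i}+O(\delta).$$

Let $\mathbb E_u$ denote expectation given the bonds, all the $V^0_x$, the history, and the choice of $u$. The value $V_u^1$ has not yet been revealed, so (7) applies. It gives $\mathbb E_u|\zeta(V_u^1)-\zeta(V_u^0)|^2=4q_u$. It also cancels the first $j$ terms when the bracket is expanded in powers of $\Omega_u-\omega_0$. For large $d$, therefore,

$$|\tau_u|\le2,\qquad\mathbb E_u|\tau_u|^2\le2q_u,\qquad|\mathbb E_u\tau_u|\le C\delta^j.\tag{13}$$

**Step 3: short-range increments.** Set $s_{xy}=\delta d^{-|x-y|/3}$ for $|x-y|\le k$, and $s_{xy}=0$ otherwise. Split $M_{xy}=Q_{xy}+Y_{xy}$, starting from $Y=0$. The increment $\tau_uM_{xu}M_{uy}$ goes to $Q_{xy}$ if $|M_{xu}|\le s_{xu}$ and $|M_{uy}|\le s_{uy}$. Otherwise it goes to $Y_{xy}$.

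We record an increment only when $x,y,u$ are active before the step and $u\notin\{x,y\}$. Thus $Q_{xy}$ and $Y_{xy}$ freeze once $x$ or $y$ becomes inactive.

Let $\ell=|x-y|$. The entry $Q_{xy}$ changes only if $\ell\le2k$. Among the sites $u$ within distance $k$ of $x$, at most $Cd^a$ differ from $x$ in exactly $a$ directions in which $x$ and $y$ agree. These sites satisfy $|x-u|+|u-y|\ge\ell+2a$. Therefore

$$\sum_us_{xu}^2s_{uy}^2\le C\delta^4d^{-2\ell/3}\sum_{a\le k}d^{a-4a/3}\le C\delta^4d^{-2\ell/3}.$$

Each $u$ contributes at most once, so this bounds the sum of the squared increments in every sample, up to a constant. Split $\tau_u$ into its centered part and its mean. Burkholder's inequality [23] bounds the $L^p$ norm of a martingale by $C_p$ times that of its square function. The means contribute at most $Cd^k\delta^j$. So the total change in $Q_{xy}$ has $L^p$ norm at most $C_p\delta^2d^{-\ell/3}$.

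With (11), this gives $\|Q_{xy}\|_p\le C_p\delta s_{xy}$ for $\ell\le k$.

Put $e_{xy}=|Q_{xy}|\,\mathbf 1\{|Q_{xy}|>s_{xy}/2\}$. For $\ell\le k$ we get $\mathbb Ee_{xy}^4\le C_p\delta^p$ for every $p\ge4$, and there are at most $Cd^k$ such $y$. For $\ell>k$, the initial values contribute at most $Cd^{-k}$ to $\sum_y\mathbb Ee_{xy}^4$. The increments contribute at most $C\sum_{k<\ell\le2k}d^{\ell-4\ell/3}$. Taking $p$ large, we find at every step

$$\sum_y\mathbb Ee_{xy}^4\le Cd^{-k/3}.\tag{14}$$

The definition of $e_{xy}$ also gives

$$|Q_{xy}+Y_{xy}|>s_{xy}\quad\Longrightarrow\quad|Q_{xy}+Y_{xy}|\le2|Y_{xy}|+2e_{xy}.\tag{15}$$

**Step 4: the remaining increments.** For matrices $S,S'$ define

$$\|S\|_*^2=\frac1{|\Lambda|}\sum_{x,y}q_xq_y|S_{xy}|^2,\qquad(S\circ S')_{xy}=\sum_uq_uS_{xu}S'_{uy}.$$

Let $W_{xy}=|Y_{xy}|^2$, and let $\mathcal Y_n=\mathbb E\|W\|_*^2$ after $n$ steps. Let $T_{xy}=|M_{xy}|^2$ for distinct active sites, and zero otherwise. Let $T^\sharp$ keep only the entries of $T$ with $|M_{xy}|>s_{xy}$.

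The matrix $T$ is symmetric, so (12) and Schur's test show that $U=T\circ T^\sharp+T^\sharp\circ T$ satisfies $\|U\|_*\le4\|T^\sharp\|_*$. By (14) and (15),

$$\mathbb E\|T^\sharp\|_*^2\le128\,\mathcal Y_n+Cd^{-k/3}.\tag{16}$$

Let $a$ be the increment of $Y_{xy}$ if $u$ is picked. We use the inequality

$$|Y+a|^4-|Y|^4\le4|Y|^2\operatorname{Re}(\bar Ya)+8|Y|^2|a|^2+3|a|^4 .$$

Apply $\mathbb E_u$, multiply by $q_xq_y/|\Lambda|$, and sum over $x,y,u$. The three terms are bounded as follows.

- *Quadratic term.* By (13), $\sum_u\mathbb E_u|a|^2\le2U_{xy}$. The contribution is at most $64\|W\|_*\|T^\sharp\|_*$.
- *Quartic term.* We have $\mathbb E_u|\tau_u|^4\le8q_u$. Also $\sum_xq_xT_{xu}^2\le2$, by (12) and $T_{xu}\le1$. The contribution is at most $96\|T^\sharp\|_*^2$.
- *Linear term.* By (12), (13) and Cauchy–Schwarz, $\sum_u|\mathbb E_ua|\le C\delta^j$. For active $x$ we have $\sum_{y\text{ active}}|Y_{xy}|^3\le Cd^{5k}$. Indeed, the initial rows and the current active rows of $M$ are bounded in $\ell^2$, and $Q_{xy}$ has changed by at most $Cd^k$, for at most $Cd^{2k}$ values of $y$. The contribution is at most $Cd^{5k}\delta^j=Cd^{-k/3}$.

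Each $u$ is picked with probability $1/|\Lambda|$. With (16), we obtain

$$\mathcal Y_{n+1}-\mathcal Y_n\le\frac{C_0\mathcal Y_n+Cd^{-k/3}}{|\Lambda|},$$

where $C_0$ is an absolute constant. Since $\mathcal Y_0=0$, the final value is at most $Cd^{C_0K-k/3}$.

**Step 5: few sites remain absorbing.** If $x$ has retired, some frozen entry satisfies $|Q_{xy}+Y_{xy}|>\delta\ge s_{xy}$. By (15), $|Y_{xy}|+e_{xy}\ge\delta/2$. The weights $q_x$ are bounded below, so (14) and Step 4 bound the expected fraction of retired sites by $C\delta^{-4}d^{C_0K-k/3}$.

Now fix $k\ge1+3(C_0+1)K$. This fraction is then $O(d^{-K})$. The expected fraction of sites never picked is at most $d^{-K}$.

**Step 6: counting states.** Consider

$$\Xi=\operatorname{Im}\operatorname{Tr}\log(H-z)-\sum_x\arg(V_x-\omega_0).$$

Replacing the energy at $u$ changes $\Xi$ by $\psi(V_u^1)-\psi(V_u^0)$, where

$$\psi(v)=\arg(v-\Omega_u)-\arg(v-\omega_0).$$

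For active $u$,

$$\psi(v)=-\operatorname{Im}\sum_{n\ge1}\frac1n\Big(\frac{\Omega_u-\omega_0}{v-\omega_0}\Big)^n,$$

so (7) makes the expected change $O(\delta^j)$. There are at most $|\Lambda|$ such replacements.

At the end, replace every remaining $V_x^0$ by $V_x^1$. Each of these replacements changes $\Xi$ by at most $2\pi$, however small $\eta$ is. By Step 5, the total change in $\mathbb E\,\Xi/|\Lambda|$ is $O(d^{-K})$.

The final energies are the $V_x^1$, which are independent with law $\mu$. As $\eta\to0$, the final value of $\operatorname{Im}\operatorname{Tr}\log(H-z)$ tends almost surely to $-\pi$ times the number of eigenvalues below $E$. Letting $L\to\infty$ proves the proposition at continuity points of $N_d$. Right continuity extends it to all $E$ in the stated range. ∎

### D. Proof of the theorem

Apply Proposition 5 with $K+3$ in place of $K$. By (7), for $w$ near $\omega_0$,

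$$h_\mu(w)-h_\lambda(w)=O(|w-\omega_0|^j),$$

$$\int\arg(v-w)\,(\mu-\lambda)(dv)=\kappa+O(|w-\omega_0|^{j+1}).$$

Let $|E-E_0|<d^{-1/2}$. Then $\omega_d(E)=\omega_0+O(d^{-1/2})$, so $\omega_d(E)$ solves (1) for $(\lambda,\nu_d)$ up to $O(d^{-j/2})$. By (4) it lies within $O(d^{-j/2})$ of the exact solution. The same holds with $\nu$ in place of $\nu_d$. From (2), (3) and (5),

$$-\pi N_d^\boxplus(E)=\operatorname{Im}F_d^\boxplus(E)+\kappa+O(d^{-j/2}),$$

$$\Phi(E)=\Phi_\lambda(E)+O(d^{-(j-1)/2}).$$

When we subtract this from Proposition 5, $\kappa$ cancels:

$$R_d(E)=-\frac1\pi\operatorname{Im}D(E)+O(d^{-K-3}),\qquad D=F_d-F_d^\boxplus+\frac{\Phi_\lambda}d .$$

By Proposition 4, $D$ is $O(d^{-2})$ on a disc of fixed radius about $E_0$. It is analytic there, so $D'=O(d^{-2})$ on a smaller disc.

Taking $E=E_0$ gives the first bound in (6). We also obtain

$$|R_d(E)-R_d(E_0)|\le Cd^{-2}|E-E_0|+Cd^{-K-3}.$$

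Dividing $[E,E']$ into $O(\sqrt d)$ pieces shorter than $d^{-1/2}$ gives the second bound. All constants are uniform in $E_0\in I$, because $\omega(I)$ is a compact subset of $\mathbb C^+$. ∎

## V. Conclusion

On the hypercubic lattice, the free approximant becomes exact at large coordination for any fixed strength of site disorder. Its leading error is the explicit function (5), with a remainder of order $d^{-2}$ at real energies. The sixth- and eighth-moment defects of Ref. [3] are the first terms in the expansion of this function at infinity. Adding the full correction gains a power of $1/d$, and computing it requires only the scalar equations (1) and four moments of the interactions.

The result is asymptotic. We have not estimated its constants, so it does not by itself account for the accuracy observed in one to three dimensions. It concerns fixed energy intervals and bins of polynomially small width, and makes no claim about the far tails or the pointwise density. Our hypotheses also exclude unbounded interactions, such as the Gaussian ones sampled in Ref. [3], and compactly supported site energies. The latter would need a substitute for Lemma 1, which uses the positivity of the density at large energies.
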